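\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vac}{{\bf 1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\begin{document}
\begin{center}
{\Large\bf A Local Criterion for the $C_2$-Cofiniteness\\[2mm] of Rational Vertex Operator Algebras}
\end{center}
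\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $V$ be a simple, rational vertex operator algebra of strong CFT-type. Assume that its character is modular, or that its traces obey a growth condition which holds for every subquotient of a strongly finitely generated vertex algebra. We prove that $V$ is $C_2$-cofinite as soon as $\Spec V/C_2(V)$ has finite-dimensional tangent space at \emph{one} point, closed or not. For example, it suffices that $V/C_2(V)$ be reduced at one generic point. Strong finite generation is a conclusion rather than a hypothesis. For the same class of algebras, the conjecture that rationality implies $C_2$-cofiniteness is reduced to a problem of Kurosh type.
2020MSC: 17B69
\end{abstract}

\section{Introduction}

Whether a rational vertex operator algebra must be $C_2$-cofinite is a question that goes back to Zhu \cite{Z} and Dong, Li and Mason \cite{DLM1}. Dong and Mason \cite{DM1} deduced from their integrability theorem that the two conditions agree for affine vertex operator algebras, and drew attention to the general problem. Dong and Zhang \cite{DZ} proved that rational vertex operator algebras are finitely generated. Recently the question was answered affirmatively for unitary algebras by Dong, Ren, Xu and Zhu \cite{DRXZ}, and for simple, \emph{strongly} finitely generated algebras of CFT-type by Dong, Gao, Ren and Zhu \cite{DGRZ}. The latter authors leave open whether strong finite generation follows from rationality.

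Strong finite generation is a local condition on Zhu's commutative algebra $R_V=V/C_2(V)$. Call a prime ideal $P\subseteq R_V$ \emph{tame} if the maximal ideal $\mathfrak m$ of the localization $(R_V)_P$ satisfies
$$\dim \mathfrak m/\mathfrak m^2<\infty$$
over the residue field. Then $V$ is strongly finitely generated exactly when the vertex of the cone $\Spec R_V$ is tame, and in that case every prime is tame. To have a single tame prime is far weaker. For instance, every reduced ring has one, however many generators it needs.

As in \cite{DM1}, we consider simple vertex operator algebras of \emph{strong CFT-type}, meaning that $V=\C\vac\oplus V_1\oplus\cdots$ and $V\cong V'$. We call $V$ \emph{tempered} if $\dim V_n\le\exp(Cn^\alpha)$ for some $\alpha<1$, and the normalized trace on $V_n$ of each zero mode grows at most polynomially in $n$. Every subquotient of a strongly finitely generated algebra is tempered (Lemma \ref{sfg}). This covers commutants, fixed points of arbitrary groups and kernels of screening operators in such algebras. Our main result (Theorem \ref{main} and Corollary \ref{c1}) reads as follows:
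\begin{equation}\label{statement}
\parbox{0.85\textwidth}{\emph{Let $V$ be simple, rational and of strong CFT-type. Assume that $V$ is tempered, or that its character is a modular function. Then $V$ is $C_2$-cofinite if, and only if, $R_V$ has a tame prime.}}
\end{equation}
This contains the main equivalence of \cite{DGRZ} for algebras of strong CFT-type. It falls short of the full conjecture. We need the hypothesis on traces or on the character, and we do not exclude the possibility that $R_V$ has infinitely many independent nilpotent directions at every point.

The framework of the proof is taken from \cite{DGRZ}. To a point $p$ of $\Spec R_V$ they attach a graded vertex algebra $\cA$, which we call the \emph{scaling limit}. They compare the characters of $V$ and $\cA$ to produce a Virasoro vector in $\cA$, and they use it to lift $p$ to Zhu's algebra $A(V)$. Their arguments assume strong finite generation throughout, so we give full proofs of the steps that we borrow. Two further steps replace that assumption. The first (Proposition \ref{bound}) bounds $\cA$ using only the growth of $\dim V_n$. The second (Proposition \ref{generic}) works at a non-closed point. It shows that derivations of the residue field produce free fields in $\cA$, and deduces that $\cA$ is strongly finitely generated whether or not $V$ is.

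Section 2 treats traces, and Section 3 scaling limits. The main Theorem is proved in Section 4 and applied in Section 5. In Section 6 we state a Conjecture about nil $C_2$-algebras and prove (Theorem \ref{reduction}) that it would remove the tameness condition from (\ref{statement}).

\section{Background}

Scaling limits can have half-integral weights, so we allow these from the outset. A \emph{graded vertex algebra} is a purely even vertex algebra $W=\bigoplus_{n\in\frac12\N}W_n$ with $W_0=\C\vac$, $\dim W_n<\infty$ and $\wt(a_mb)=\wt a+\wt b-m-1$. Its translation operator is $T$, and $\eps:W\to\C$ is the projection onto $W_0$. We call $W$ \emph{conformal} if it has a Virasoro vector $\omega$ with $\omega_0=T$ and with $\omega_1=L(0)$ the grading. We call it \emph{self-dual} if moreover it is simple and $L(1)W_1=0$. The self-dual algebras with integral weights are the simple vertex operator algebras of strong CFT-type \cite{Li1}.

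For $t>0$ and $q=e^{-t}$ put
$$H_W(t)=\sum_n\dim W_n\,q^n,\qquad G_W=\limsup_{t\to0}\,t\log H_W(t),\qquad \tilde c(W)=6G_W/\pi^2 .$$
For a strongly regular vertex operator algebra, $\tilde c$ is the effective central charge of \cite{DM2}. We say that $W$ has \emph{positive density} if
$$G_W<\infty\quad\mbox{and}\quad \limsup_{t\to0}e^{-G_W/t}H_W(t)>0 .$$
This property depends only on the numbers $\dim W_n$.

\begin{rem}\label{modular}
If $q^{-c/24}H_W$ is a weakly holomorphic modular function of weight zero on a subgroup of finite index in $SL(2,\Z)$, its expansion at the cusp $0$ shows that $W$ has positive density.
\end{rem}

Let $C_2(W)$ be spanned by the states $a_{-2}b$. Then $R_W=W/C_2(W)$ is a graded Poisson algebra, with product $a_{-1}b$ and bracket $a_0b$. Write $R_+$ for its ideal of elements of positive weight. The following are equivalent: $W$ is strongly finitely generated; $R_W$ is finitely generated; $\dim R_+/R_+^2<\infty$. They imply $\dim W_n\le e^{C\sqrt n}$ (\cite{Li2}; cf.\ \cite[\S2.1]{DGRZ}). A \emph{point} of $W$ is an algebra homomorphism $p:R_W\to\C$, regarded as a functional on $W$. Thus
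$$p(\vac)=1,\qquad p(a_{-1}b)=p(a)p(b),\qquad p(a_mb)=0\ \ (m\le-2).$$
In particular $p\circ T=0$. The functional $\eps$ is a point.

We use Zhu's algebra in the exponential coordinate. Let $g(z)=e^z/(e^z-1)^2$ and
$$a\circ_\tau b=\Res_z\,\tau^2g(\tau z)Y(a,z)b,\qquad a\circ b=a\circ_1b .$$
Let $\tO(W)$ be the span of all $a\circ b$. A \emph{cylinder functional} is a linear form $\ell$ on $W$ with $\ell(\vac)=1$ and $\ell(\tO(W))=0$. If $W$ is conformal, there is an invertible operator $\cU$, equal to the identity plus terms that lower the weight by positive integers, such that $\cU\omega=\omega-\frac{c}{24}\vac$ and
\begin{equation}\label{U}
\cU\,Y(a,z)b=Y(e^{zL(0)}\cU a,e^z-1)\,\cU b
\end{equation}
(\cite[\S4.2]{Z}, \cite[Lemma 2.2]{DGRZ}). For integral weights, $\cU$ identifies $W/\tO(W)$ with $A(W)$. The canonical graded surjection $\eta:R_W\to\gr A(W)$ therefore kills the class of $a\in W_n$ if, and only if, $a\in W_{<n}+\tO(W)$. Rationality implies $\dim A(W)<\infty$ \cite{DLM2}.

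For homogeneous $v$ put $o(v)=v_{\wt v-1}$ if $\wt v\in\Z$, and $o(v)=0$ otherwise. We call $W$ \emph{tempered} if $\dim W_n\le\exp(Cn^\alpha)$ for some $C$ and $\alpha<1$, and for each $v$ there is $K$ with
$$|\tr_{W_n}o(v)|\le(n+2)^K\dim W_n\quad\mbox{for all }n.$$

\begin{lem}\label{sfg}
Every graded quotient of a graded subalgebra of a strongly finitely generated graded vertex algebra $W$ is tempered.
\end{lem}

\begin{proof}
It suffices to bound the eigenvalues of $o(v)$ on $W_n$ by a polynomial in $n$. Fix a finite set of homogeneous strong generators. A \emph{monomial} is an expression $u=x^1_{m_1}\cdots x^r_{m_r}\vac$ in their modes. Its \emph{degree} is $L(u)=\sum\wt x^i$, and its \emph{height} is the largest weight of a tail $x^i_{m_i}\cdots x^r_{m_r}\vac$. We discard monomials that have a tail of negative weight. A \emph{word} is a monomial with all $m_i<0$.

Suppose that $u$ has degree $L$ and height $h$, and is not a word. Commute its rightmost nonnegative mode $x_m$ to the right until it kills $\vac$. Each commutator has the form
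$$[x_m,y_{-k}]=\sum_{j\ge0}\binom mj(x_jy)_{m-k-j}.$$
Write each $x_jy$ as a fixed combination of words. Expand the modes of these words by normal ordering, so that nonnegative modes stand to the right of negative ones. This expresses $u$ through monomials of degree at most $L-1$ and height at most $h+C$. The sum of the absolute values of the coefficients is at most $(L+h+2)^K$. Here $C$ and $K$ depend only on $W$.

Similarly, $o(v)$ applied to a word $u$ of weight $n$ is a combination of monomials of degree at most $L(u)+\wt v$ and height at most $n+\wt v$, with coefficient sum polynomially bounded in $n$. Since $L(u)\le n$, at most $n+\wt v$ rounds of rewriting turn these into words. All degrees and heights that occur are $O(n+1)$. So every rewriting step has coefficient sum at most $\Lambda$, where $\Lambda\ge1$ is a polynomial in $n$.

Give formal combinations of monomials the norm $\|\sum c_uu\|=\sum|c_u|\Lambda^{L(u)}$. Rewriting does not increase it. Hence $o(v)$ lifts to an operator of polynomially bounded norm on the formal span of the words of weight $n$. This space maps onto $W_n$, and the Lemma follows.
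\end{proof}

The next result follows the method of \cite[\S\S5--6]{DGRZ}.

\begin{prop}\label{traces}
Let $W$ be conformal and tempered. Then the following hold:

(a) $W$ has a cylinder functional.

(b) If the weights are integral and $\dim A(W)<\infty$, then $W$ has positive density.
\end{prop}

\begin{proof}
Put $Z(v)=\tr_W o(\cU v)q^{L(0)-c/24}$. Splitting the sum over weights at $n=t^{-\beta}$, where $\beta>1/(1-\alpha)$, we see that for each $v$ there is $K$ with
\begin{equation}\label{poly}
|Z(v)|\le t^{-K}Z(\vac)\quad\mbox{for small }t.
\end{equation}

We recall Zhu's recursion \cite[\S4.3]{Z}. For homogeneous $a$ write
$$Y(e^{wL(0)}\cU a,e^w)=\sum_{j\in\wt a+\Z}a(j)e^{-jw}.$$
Let $\wt a+\wt b\in\Z$. By (\ref{U}) we have $[a(j),b(-j)]=\sum_{m\ge0}\frac{j^m}{m!}o(\cU(a_mb))$, and associativity gives
\begin{equation}\label{ope}
\sum_{m\in\Z}Z(a_mb)w^{-m-1}=\sum_je^{-jw}\tr_W a(j)b(-j)q^{L(0)-c/24}.
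\end{equation}
Here each $q$-coefficient on the right is a rational function of $e^{w/2}$, expanded at $w=0$. By cyclicity, the trace with index $j\ne0$ equals $(1-q^j)^{-1}\sum_{m\ge0}\frac{j^m}{m!}Z(a_mb)$. Also $Z(a_0b)=0$ when $\wt a\in\Z$.

Put $\tau=2\pi i/t$ and $Q(w)=\sum_{j\ne0}je^{-jw}/(1-q^j)$. For $0<\mathrm{Re}\,w<t$,
$$\int_{-\infty}^\infty\frac{xe^{-xw}}{1-e^{-tx}}\,dx=\sum_{n\in\Z}(w+nt)^{-2}=\tau^2g(\tau w).$$
Poisson summation therefore gives
$$Q(w)=\tau^2g(\tau w)-\delta/t+r(w),\qquad r(w)=\sum_{m\ne0}\pm\,\tau^2g(\tau(w+2\pi im)),$$
where $\delta=1$ if $\wt a\in\Z$ and $\delta=0$ otherwise. The function $r$ is holomorphic and $O(e^{-1/t})$ on $|w|\le1$.

Applying $-\partial_w$ to the right side of (\ref{ope}) yields $\sum_{m\ge0}\frac1{m!}Z(a_mb)(-\partial_w)^mQ(w)$. Compare constant terms and use (\ref{poly}). The result is
\begin{equation}\label{rec1}
Z(a\circ_\tau b)=O(t^{-K}e^{-1/t})Z(\vac).
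\end{equation}
This is trivially true if $\wt a+\wt b\notin\Z$. Next put $\omega\star_\tau b=\Res_z\frac\tau2\coth(\frac{\tau z}2)Y(\omega,z)b$. Take $a=\omega$ in (\ref{ope}), noting that $\omega(0)=L(0)-c/24$. The constant term gives
\begin{equation}\label{rec2}
Z(\omega\star_\tau b)=-\frac{d}{dt}Z(b)-\frac{\wt b}{t}Z(b)+O(t^{-K}e^{-1/t})Z(\vac).
\end{equation}

Set $\Phi(v)=Z(\tau^{-L(0)}v)$, $y=4\pi^2/t$ and $\kappa=1/8\pi^2$. Then (\ref{rec1}) and (\ref{rec2}) become
$$\Phi(u)=O(e^{-\kappa y})\Phi(\vac)\quad(u\in\tO(W)),\qquad
\Phi(\omega\star_1b)=-\frac d{dy}\Phi(b)+O(e^{-\kappa y})\Phi(\vac).$$
Since $\Phi(\vac)>0$, the first estimate shows that $\vac\notin\tO(W)$. This proves (a).

For (b), let $v_j=(\omega\star_1)^j\vac$. Some $v_k$ is a combination of $v_0,\dots,v_{k-1}$ modulo $\tO(W)$. So the vector $x=(\Phi(v_j))_{j<k}$ satisfies $x'=Mx+O(e^{-\kappa y})x_0$ for a constant matrix $M$. By Gronwall's inequality $\gamma=\limsup y^{-1}\log x_0$ is finite, and $G_W=4\pi^2\gamma$. The error term is then $O(e^{(\gamma-\kappa/2)y})$. Variation of constants gives
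$$x_0=E(y)+O(e^{(\gamma-\kappa/4)y})$$
for an exponential polynomial $E$. If $x_0$ were $o(e^{\gamma y})$, every exponent of $E$ would have real part less than $\gamma$. That contradicts the definition of $\gamma$.
\end{proof}

\section{Scaling limits}

Throughout this Section $W$ is a graded vertex algebra with $G_W<\infty$, and $p$ is a point of $W$. The construction of $\cA$, and the proofs of Lemmas \ref{sl2}, \ref{structure} and \ref{lower}, are adapted from \cite[\S3]{DGRZ}.

For $n\ge1$ put $B_n(a,b)=p(a_{n-1}b)$. Since $p\circ T=0$,
$$B_n(a,b)=(-1)^nB_n(b,a),\qquad B_{n+1}(a,Tb)=-B_{n+1}(Ta,b)=nB_n(a,b),$$
and $B_1(Ta,b)=0$. For $i\ge1$ let
$$E_i=\{a\in\ker p\ |\ B_n(a,W)=0\mbox{ for }1\le n<i\}.$$
Then $TE_i\subseteq E_{i+1}$. For $s\in\frac12\Z$ let $\cG^s$ be spanned by the states
\begin{equation}\label{words}
a^1_{m_1}\cdots a^k_{m_k}\vac,\qquad k\ge0,\quad a^r\in E_{i_r},\quad \sum_r(i_r/2-m_r-1)\ge s.
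\end{equation}
We have $\cG^s=W$ for $s\le0$. The formula for the modes of $a_mb$, with induction on $k$, shows that $(\cG^s)_m\cG^{s'}\subseteq\cG^{s+s'-m-1}$. Hence
$$\cA=\bigoplus_{s\in\frac12\N}\cA_s,\qquad \cA_s=\cG^s/\cG^{s+1/2},$$
is a vertex algebra. This is the \emph{scaling limit} of $W$ at $p$.

\begin{lem}\label{sl2}
We have $\cG^{1/2}=\ker p$. Thus $\cA_0=\C\vac$, and $p$ induces the projection $\eps$ of $\cA$. For $a^r\in E_{i_r}$, regarded as states in $\cA_{i_r/2}$,
\begin{equation}\label{ward}
\sum_r(z_r^2\partial_{z_r}+i_rz_r)\,\eps(Y(a^1,z_1)\cdots Y(a^k,z_k)\vac)=0.
\end{equation}
\end{lem}

\begin{proof}
Let $f=p(Y(a^1,z_1)\cdots Y(a^k,z_k)\vac)$ and $\Delta=\prod_{r<s}(z_r-z_s)^N$, with $N$ large. In $\Delta f$ the fields may be reordered. Putting $a^r$ last and then first, we see that $\Delta f$ is a polynomial of degree at most $d_r=N(k-1)-i_r$ in $z_r$. Such polynomials form a finite-dimensional $sl_2$-module, with lowering operator $\sum\partial_{z_r}$ and raising operator $\sum(d_rz_r-z_r^2\partial_{z_r})$.

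The polynomial $\Delta f$ is translation invariant. So a nonzero component of degree $\deg\Delta-D$ is a lowest weight vector, of weight $\sum i_r-2D$. It follows that $2D\ge\sum i_r$. Therefore $p$ kills (\ref{words}) for $s>0$, while $\ker p=E_1\subseteq\cG^{1/2}$. If $2D=\sum i_r$, the raising operator also kills the component, and this is (\ref{ward}).
\end{proof}

For $a\in E_i$ and $b\in E_{i'}$ we have $B_n(a,b)=0$ unless $n\ge\max(i,i')$. Consequently, in $\cA$,
\begin{equation}\label{pair}
\eps(Y(T^ja,z)T^lb)=\delta_{ii'}(-1)^j\,(i)_{j+l}\,B_i(a,b)\,z^{-i-j-l},\qquad (i)_n=\frac{\Gamma(i+n)}{\Gamma(i)}.
\end{equation}

We do not yet know that $\dim\cA_s<\infty$. The next Proposition supplies this. For strongly finitely generated algebras a bound of this kind is obtained in \cite{DGRZ}. Placing states at roots of unity is suggested by the permutation twisted modules of \cite{BDM}.

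\begin{prop}\label{bound}
Let $Y_i\subseteq E_i$ be finite-dimensional subspaces on which $B_i$ is nondegenerate. Then, for all $t>0$,
$$1+\sum_i\dim Y_i\,\frac{q^{i/2}}{1-q}\ \le\ e^{G_W/t}.$$
\end{prop}

\begin{proof}
Fix $J$ and let $Y=\C\vac\oplus\bigoplus_{i,j\le J}T^jY_i$, where $T^jY_i$ has degree $i/2+j$. By (\ref{pair}), $Y$ embeds in $\cA$ as a graded subspace. It suffices to show that $H_Y(t)\le e^{G_W/t}$. Choose $C$ which bounds the degrees in $Y$ and satisfies $Y\subseteq W_{\le C}$. Let $k\ge1$ and $\zeta=e^{2\pi i/k}$. We claim that
\begin{equation}\label{count}
\dim(Y^{\otimes k})_m\le2(km+1)\dim W_{\le km+Ck}.
\end{equation}

Take $\Delta(z)$ as above, with $N$ a locality bound for $Y$. Let $u=u_1\otimes\cdots\otimes u_k$ have degree $m$, and let $n\in m+\Z$. In the power series $\Delta(z)Y(u_1,z_1)\cdots Y(u_k,z_k)\vac$, take the homogeneous part of degree $\deg\Delta+n-m$ and set $z_r=\zeta^r$. Call the result $X_n(u)$. It lies in $\cG^n\cap W_{\le n+Ck}$. Let $\mathcal K\subseteq(Y^{\otimes k})_m$ be the common kernel of the $X_n$ with $0\le n\le km$. Its codimension is at most $(km+1)\dim W_{\le km+Ck}$. So (\ref{count}) follows if $\mathcal K$ is isotropic for some nondegenerate bilinear form.

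For $u,u'\in(Y^{\otimes k})_m$ consider the rational function, computed in $\cA$,
$$\eps\big(Y(u'_1,x_1)\cdots Y(u'_k,x_k)Y(u_1,z_1)\cdots Y(u_k,z_k)\vac\big).$$
Set $z_r=\zeta^r$ and $x_r=\lambda\zeta^r$ to obtain a rational function $f(\lambda)$. Its poles in $\C^*$ are $k$th roots of unity. At such a pole each $x_r$ meets exactly one $z_s$. Since $\cA$ has no negative weights, that collision contributes order at most $\deg u'_r+\deg u_s$. Hence $(\lambda^k-1)^{2m}f(\lambda)$ is a Laurent polynomial.

Suppose that $u,u'\in\mathcal K$. Expand the product of the $u_r$ by weight. The component of weight $n$ contributes to $f$ a multiple of $\lambda^{-m-n}$, and it vanishes for $n\le km$. So $f=o(\lambda^{-m-km})$ as $\lambda\to\infty$. By locality we may instead expand the product of the $u'_r$. Its component of weight $n$ contributes a multiple of $\lambda^{n-m}$, so $f=o(\lambda^{km-m})$ as $\lambda\to0$. Every exponent of the Laurent polynomial is thus both less than and greater than $km-m$. Hence $f=0$, and $\mathcal K$ is isotropic for
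$$\beta(u',u)=\lim_{\lambda\to1}(\lambda-1)^{2m}f(\lambda)=\prod_r\eps(Y(u'_r,\zeta^r)u_r).$$

By (\ref{pair}), $\beta$ is an orthogonal sum of blocks indexed by $(i_1,\dots,i_k)$, where $i_r=0$ stands for $\C\vac$. Up to invertible diagonal factors, each block is the tensor product of the forms $B_{i_r}$ with a principal submatrix of $\bigotimes_r\big((i_r)_{j+l}\big)_{j,l}$. The matrix $\big((i)_{j+l}\big)$ is positive definite, being the moment matrix of $x^{i-1}e^{-x}dx/\Gamma(i)$ on $(0,\infty)$. So $\beta$ is nondegenerate, and (\ref{count}) holds.

Finally, $\dim W_{\le km+Ck}\le e^{tm+Ct}H_W(t/k)$. Multiply (\ref{count}) by $e^{-tm}$ and sum over $m\le Ck$:
$$H_Y(t)^k\le2(2Ck+1)(Ck^2+1)\,e^{Ct}\,H_W(t/k).$$
Take $k$th roots and let $k\to\infty$.
\end{proof}

It follows that $B_i$ has finite rank on $E_i$. Choose a complement $U_i\subseteq E_i$ to its radical. We identify $U_i$ with its image in $\cA_{i/2}$.

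\begin{lem}\label{structure}
The following hold:

(a) $E_d=E_{d+1}+\sum_{i\le d}T^{d-i}U_i$, and hence $W=\C\vac+E_d+\sum_{i+j<d}T^jU_i$, for all $d\ge1$.

(b) $\cA=\C\vac\oplus\bigoplus_{i,j}T^jU_i$. So $\cA$ is a graded vertex algebra, and $H_\cA(t)\le e^{G_W/t}$.

(c) Define $L_1$ on $\cA$ by $L_1\vac=0$ and $L_1T^ju=j(i+j-1)T^{j-1}u$ for $u\in U_i$. Then $L_1$, $T$ and the grading $L_0$ span $sl_2$, and $[L_1,u_n]=(i-n-2)u_{n+1}$ for $u\in U_i$.
\end{lem}

\begin{proof}
(a) We use induction on $d$, so the second equality may be assumed for the given $d$. Let $a\in E_d$, and put $a'=a-\sum_{i\le d}T^{d-i}u_i\in E_d$ with $u_i\in U_i$ to be chosen. The functional $B_d(a',\cdot)$ kills $\vac$ and $TW$. So $a'\in E_{d+1}$ provided that it also kills $E_d$ and each $U_i$ with $i<d$. Now $B_d(T^{d-i}u_i,v)$ is a nonzero multiple of $B_i(u_i,v)$, which vanishes for $v\in E_{i+1}$. The conditions are therefore triangular, and we can solve for $u_d,u_{d-1},\dots,u_1$ in turn.

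(b) By (\ref{pair}) the sum is direct in $\cA$. Expand $v\in\cG^s$ by (a), with $d>2s$. Directness shows that no term of degree less than $s$ occurs, and $E_d\subseteq\cG^{s+1/2}$. So the terms of degree $s$ span $\cA_s$. The inequality is Proposition \ref{bound}.

(c) The $sl_2$ relations are immediate. Put
$$D_z(a)=Y(L_1a,z)+2zY(L_0a,z)+z^2\partial_zY(a,z).$$
Then $D_z(T^ju)=\partial_z^jD_z(u)$. So (\ref{ward}) extends to arbitrary states of $\cA$. Its cases $k=2$ and $k=3$, with the last variable set to $0$, read
\begin{align*}
&\eps\big(D_x(v)w+Y(v,x)L_1w\big)=0,\\
&\eps\big(D_x(v)Y(a,z)b+Y(v,x)D_z(a)b+Y(v,x)Y(a,z)L_1b\big)=0.
\end{align*}
Put $w=Y(a,z)b$ and subtract. By (\ref{pair}) the functionals $\eps\circ Y(v,x)$ separate the states of $\cA$. Hence $[L_1,Y(a,z)]=D_z(a)$, which gives the commutator in (c).
\end{proof}

\begin{lem}\label{lower}
If $W$ is self-dual, then $H_\cA(t)\ge H_W(t)$. If moreover $W$ has positive density, then so does $\cA$, and $G_\cA=G_W$.
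\end{lem}

\begin{proof}
Let $u_i=\dim U_i$, and let $u^0_i$ be the dimension of the space of quasiprimary states in $W_{i/2}$. By Lemma \ref{structure}(a), $B_n$ has rank at most $\sum_{i\le n}(n-i+1)u_i$.

Replacing $p$ by $p\circ\lambda^{2L(0)}$ does not change this rank for $\lambda\ne0$, and at $\lambda=0$ we get the point $\eps$. Since $W$ is self-dual, it is spanned by $\vac$ and the derivatives of quasiprimary states, and the two-point function is nondegenerate on the quasiprimary states of each weight. So the rank at $\eps$ equals $\sum_{i\le n}(n-i+1)u^0_i$. By semicontinuity,
$$\sum_{i\le n}(n-i+1)u_i\ \ge\ \sum_{i\le n}(n-i+1)u_i^0 .$$
Multiply by $q^{n/2}$ and sum over $n$ to get $\sum u_iq^{i/2}\ge\sum u^0_iq^{i/2}$. This is the first assertion. The second follows from Lemma \ref{structure}(b).
\end{proof}

\section{The main Theorem}

\begin{theorem}\label{main}
Let $V$ be a simple vertex operator algebra of strong CFT-type with positive density, and let $P$ be a tame prime of $R_V$. Then the following hold:

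(a) $P$ contains the kernel of $\eta:R_V\to\gr A(V)$.

(b) If $\dim A(V)<\infty$, then $V$ is $C_2$-cofinite.
\end{theorem}

The proof takes up this Section. For the next three Lemmas, $W$ is self-dual with positive density, $p$ is any point of $W$, and $\cA$ is the scaling limit. These Lemmas carry out the strategy of \cite{DGRZ} in our setting. We need the first one for every $d\ge1$, and not only for $d=1,\frac32$.

\begin{lem}\label{noosc}
If $d\ge1$ and $x\in U_{2d}$ satisfies $x_0=0$ on $\cA$, then $x=0$.
\end{lem}

\begin{proof}
Suppose that $x\ne0$. By Lemma \ref{structure}(c), $x_n=0$ for $0\le n\le2d-2$. Choose $y\in U_{2d}$ with $x_{2d-1}y=\vac$. If $x_{2d-1}x\neq0$ we take $y\in\C x$ and put $\nu=1$. Otherwise the modes of $x$ commute, and we put $\nu=2$. In both cases
$$[x_m,y_n]=\binom m{2d-1}\delta_{m+n,2d-2}.$$
Let $F(t)=\prod_{j\ge0}(1-q^{d+j})^{-1}$. Let $K=\bigcap_{n\ge0}\ker x_n$, which is a vertex subalgebra of $\cA$. For a subspace $M$ write $x_-M=\sum_{j\ge1}x_{-j}M$.

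Recall that if $\alpha$ is locally nilpotent on a space $M$ and $[\alpha,\beta]$ is a nonzero scalar, then $M=\bigoplus_k\beta^k\ker\alpha$ and $\beta$ is injective. Apply this successively to the pairs $(x_{2d-2+j},y_{-j})$, $j\ge1$, passing each time to $\ker\alpha$. We obtain
\begin{equation}\label{fock}
\cA=\bigoplus y_{-1}^{k_1}y_{-2}^{k_2}\cdots K,\qquad H_\cA=F\,H_K .
\end{equation}
Now apply it to the pairs $(y_{2d-2+j},x_{-j})$, passing each time to the cokernel of $\beta$. This gives $H_\cA=F\,H_{\cA/x_-\cA}$.

Let $I=K\cap x_-\cA$. If $\nu=1$ then $I=0$ by (\ref{fock}). If $\nu=2$, the $x_{-j}$ preserve $K$ and commute with the $y_{-l}$. Then (\ref{fock}) gives $I=x_-K$, which is an ideal of $K$. In this case the pairs $(y_{2d-2+j},x_{-j})$ act on $K$, so that $H_K=F\,H_{K/I}$. In either case $\Omega=K/I$ is a graded vertex algebra and
\begin{equation}\label{omega}
H_\cA=F^\nu H_\Omega .
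\end{equation}

The space $K$ is stable under $T$ and $L_1$, so $K=\C\vac\oplus\bigoplus T^j(K\cap U_i)$. Let $K^\perp$ consist of the $b\in\cA$ with $\eps(Y(a,z)b)=0$ for all $a\in K$. By (\ref{pair}), $H_{\cA/K^\perp}=H_K=H_{\cA/x_-\cA}$. Moreover $x_-\cA\subseteq K^\perp$, because $x_{-j}$ commutes with the fields of $K$ and $\eps\circ x_{-j}=0$. Hence $K^\perp=x_-\cA$ and $I=K\cap K^\perp$.

So $\Omega=\C\vac\oplus\bigoplus T^jY_i$, where $Y_i$ is a complement to the radical of $B_i$ in $K\cap U_i$. Proposition \ref{bound}, applied to $\Omega$ at its point $\eps$, gives $H_\Omega(t)\le e^{G_\Omega/t}$. As $t\to0$ we have $t\log F(t)\to\pi^2/6$, so $G_\Omega=G_\cA-\nu\pi^2/6$. Since $d\ge1$,
$$F(t)\le\prod_{j\ge1}(1-q^j)^{-1}=o(e^{\pi^2/6t}).$$
By (\ref{omega}), $H_\cA(t)=o(e^{G_\cA/t})$. This contradicts Lemma \ref{lower}.
\end{proof}

\begin{lem}\label{split}
There is $b\in W$ such that $e=\omega-p(\omega)\vac-Tb$ lies in $E_4$. The class $\bar e\in\cA_2$ makes $\cA$ conformal. Furthermore, there are linear maps $\iota_d:W\to\cA_d$, extending the quotient maps $\cG^d\to\cA_d$, such that
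\begin{equation}\label{hom}
\iota_d(u_mv)=\sum_{d'+d''-m-1=d}(\iota_{d'}u)_m(\iota_{d''}v).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{structure}(a) we can write $\omega-p(\omega)\vac-Tb=u_1+u_2+u_3+e$ with $u_i\in U_i$ and $e\in E_4$. The $0$th mode of the left side is $T$, which raises the filtration by $1$. If $u_i$ is the first nonzero term among $u_1,u_2,u_3$, it follows that its $0$th mode vanishes on $\cA$. For $i=1$ this contradicts the nondegeneracy of $B_1$, and for $i=2,3$ it contradicts Lemma \ref{noosc}. So all the $u_i$ vanish.

By Lemma \ref{structure}(a), $\bar e\in U_4$. We have $\bar e_0=T$, and $2\bar e_1=[L_1,T]=2L_0$ by Lemma \ref{structure}(c). Also $\bar e_3\bar e\in\C\vac$, and skew symmetry gives $\bar e_2\bar e=0$. So $\bar e$ is a Virasoro vector of the required kind.

The operator $h=e_1$ on $W$ preserves each $\cG^s$ and acts on $\cA_d$ as the scalar $d$. It is therefore diagonalizable on $W/\cG^s$. For $d<s$ its $d$-eigenspace maps isomorphically onto $\cA_d$. Let $\iota_d$ be the resulting projection, which does not depend on $s$. Since $e_0=T$,
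$$h(u_mv)=(hu)_mv+u_m(hv)-(m+1)u_mv .$$
Decomposing $u$ and $v$ into eigenvectors modulo $\cG^s$, with $s$ large, gives (\ref{hom}).
\end{proof}

\begin{lem}\label{lift}
Assume that $\cA$ has a cylinder functional. If $a\in W_n$ lies in $W_{<n}+\tO(W)$, then $p(a)=0$. In particular $W$ has a cylinder functional.
\end{lem}

\begin{proof}
Let $\ell$ be a cylinder functional of $\cA$. Define a $\C[s]$-linear map $\psi:W[s]\to\C[[s]]$ by $\psi(v)=\sum_ds^{2d}\ell(\iota_dv)$ for $v\in W$. Its constant term is $p$. By (\ref{hom}),
$$\psi(u\circ_{s^2}v)=\sum_{d',d''}s^{2(d'+d''+1)}\,\ell(\iota_{d'}u\circ\iota_{d''}v)=0 .$$
Write $a+a'=\sum_iu^i\circ v^i$, with $a'\in W_{<n}$ and with $u^i,v^i$ homogeneous. For large $N$, apply $s^{2(N-L(0))}$ to get
$$s^{2(N-n)}(a+O(s))=\sum_is^{2(N-\wt u^i-\wt v^i-1)}\,u^i\circ_{s^2}v^i .$$
Apply $\psi$, divide by $s^{2(N-n)}$ and put $s=0$. This gives $p(a)=0$. Taking $a=\vac$ shows that $\vac\notin\tO(W)$.
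\end{proof}

It remains to find a cylinder functional on $\cA$, and this is where tameness enters. Let $V$ and $P$ be as in Theorem \ref{main}. Let $\Bbbk$ be an algebraic closure of the residue field of $P$. Put $W=V\otimes_\C\Bbbk$, and let $p:W\to\Bbbk$ be the $\Bbbk$-linear extension of $V\to R_V\to\Bbbk$.

Since $R_V$ has countable dimension, $\Bbbk$ has the cardinality of $\C$. So $\Bbbk$ is isomorphic to $\C$ as an abstract field. Over $\Bbbk$, the algebra $W$ has a nondegenerate invariant form and the same graded dimension as $V$. It is therefore self-dual with positive density, and everything proved so far applies to $W$ and $p$.

\begin{prop}\label{generic}
The scaling limit $\cA$ of $W$ at $p$ is strongly finitely generated.
\end{prop}

\begin{proof}
Let $\mathcal D$ be the tangent space at $p$. It consists of the $\Bbbk$-linear forms $\xi$ on $W$ with
$$\xi(C_2(W))=0,\qquad \xi(a_{-1}b)=\xi(a)p(b)+p(a)\xi(b).$$
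Equivalently, $\mathcal D$ is the space of $\C$-derivations $R_V\to\Bbbk$. Let $\mathcal D_0$ consist of those that vanish on $P$. Since $P$ is tame, $\mathcal D_0$ has finite codimension in $\mathcal D$. Let $\mathcal D^c$ consist of the $\xi\in\mathcal D$ that vanish on some $\cG^s$. We claim that
\begin{equation}\label{claim}
\xi(\cG^1)=0\qquad\mbox{for all }\xi\in\mathcal D_0\cap\mathcal D^c .
\end{equation}

Such a $\xi$ comes from a derivation of the residue field, which extends to a derivation $\delta$ of $\Bbbk$. Let $\delta$ act on $W$ as $1\otimes\delta$. It is a derivation of every product $a_mb$, and $\xi=\delta\circ p-p\circ\delta$. Let $a\in E_i$, $b\in E_j$ and $1\le n<\min(i,j)$. Then
$$\xi(a_{n-1}b)=\delta B_n(a,b)-B_n(\delta a,b)-B_n(a,\delta b)=0 .$$
For $n\le0$ we also have $\xi(a_{n-1}b)=0$, since $p(a)=p(b)=0$. Thus
\begin{equation}\label{vanish}
\xi(a_{n-1}b)=0\qquad(a\in E_i,\ b\in E_j,\ n<\min(i,j)).
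\end{equation}

Suppose that (\ref{claim}) fails, and let $d\ge1$ be maximal with $\xi(\cG^d)\ne0$. Then $\xi$ induces a nonzero form on $\cA_d$ that kills $T\cA_{d-1}$. By (\ref{pair}) this form is $\eps\circ x_{2d-1}$ for some nonzero $x\in U_{2d}$.

Let $a\in U_i$ and $b\in U_j$. Put $k=(i-j)/2$ and $n=(i+j)/2-d$. By translation invariance, homogeneity and (\ref{ward}), the three-point function in $\cA$ is
\begin{equation}\label{three}
\eps(Y(x,z)Y(a,w)b)=C\,(z-w)^{-d-k}\,z^{-d+k}\,w^{-n}.
\end{equation}
Here $C=0$ if $n\notin\Z$. If $n\in\Z$, the coefficient of $z^{-2d}$ shows that $C=\xi(a_{n-1}b)$. We check that (\ref{three}) has no residue at $z=0$.
\begin{itemize}
\item If $|k|<d$, then $n<\min(i,j)$, and $C=0$ by (\ref{vanish}).
\item If $k\ge d$, there is no pole at $z=0$.
\item If $k\le-d$, then $z=0$ is the only pole, and the function is $O(z^{-2})$ at infinity.
\end{itemize}
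This residue is $\eps(Y(a,w)x_0b)$. Also $\eps(x_0b)=0$, because $x\in E_2$. By (\ref{pair}), $x_0b=0$. Since $x_0$ commutes with $T$, it vanishes on all of $\cA$. This contradicts Lemma \ref{noosc} and proves (\ref{claim}).

As $W/\cG^1$ is finite-dimensional, so is $\mathcal D_0\cap\mathcal D^c$, and hence so is $\mathcal D^c$. Now let $\lambda$ be a linear form on the part of weight $d$ in $(R_\cA)_+/(R_\cA)_+^2$. By (\ref{hom}), $\lambda\circ\iota_d$ lies in $\mathcal D^c$. It vanishes on $\cG^{d+1/2}$ and induces $\lambda$ on $\cA_d$. So the graded dual of $(R_\cA)_+/(R_\cA)_+^2$ embeds in $\mathcal D^c$, and is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{generic} and Lemmas \ref{sfg} and \ref{split}, $\cA$ is tempered and conformal. By Proposition \ref{traces}(a) it has a cylinder functional. Lemma \ref{lift} now shows that $p$ kills $\ker\eta$. This is (a).

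Suppose that $\dim A(V)<\infty$. Then $\ker\eta$ contains every homogeneous element of large weight. By (a), the only possible tame prime is $R_+$. So $P=R_+$ is tame, which means that $R_V$ is finitely generated. Every prime is then tame, so $R_+$ is the only prime. A finitely generated $\C$-algebra with one prime is finite-dimensional, and (b) follows.
\end{proof}

\section{Consequences of the main Theorem}

We begin with the statement (\ref{statement}), in a slightly stronger form.

\begin{coro}\label{c1}
Let $V$ be a simple vertex operator algebra of strong CFT-type with $\dim A(V)<\infty$. Assume that $V$ is tempered, or that its character is modular as in Remark \ref{modular}. Then the following are equivalent:

(a) $V$ is $C_2$-cofinite;

(b) $V$ is strongly finitely generated;

(c) the nilradical of $R_V$ is a finitely generated ideal;

(d) $R_V$ has a tame prime.

\noindent
In particular they hold if $R_V$ is reduced at some minimal prime.
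\end{coro}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). At a minimal prime, the maximal ideal of the localization is generated by the nilradical. So (c) implies (d), and the last assertion reduces to (d). By Proposition \ref{traces}(b) or Remark \ref{modular}, $V$ has positive density. Hence (d) implies (a) by Theorem \ref{main}.
\end{proof}

\begin{coro}\label{c2}
Let $V$ be a simple, rational vertex operator algebra of strong CFT-type which is a graded subquotient of a strongly finitely generated graded vertex algebra. Suppose that $R_V$ has a tame prime. Then $V$ is regular. Moreover, each simple Lie subalgebra $\mathfrak g\subseteq V_1$ generates $L(k,0)$ for a positive integer $k$, and every weak $V$-module is an integrable $\hat{\mathfrak g}$-module.
\end{coro}

\begin{proof}
By Lemma \ref{sfg} and Corollary \ref{c1}, $V$ is $C_2$-cofinite. Regularity then follows from \cite{ABD}, and the rest from \cite{DM1}.
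\end{proof}

If $V$ is itself strongly finitely generated, Corollary \ref{c1} and Lemma \ref{sfg} recover the equivalence in \cite[Theorem 1]{DGRZ} for algebras of strong CFT-type.

Dong and Mason \cite{DM2} showed that $\tilde c$ bounds the Lie rank of $V_1$ in a strongly regular algebra. Proposition \ref{bound} gives a companion inequality which needs no hypothesis on modules or generators.

\begin{coro}
Let $W$ be any graded vertex algebra. At every point of $W$, the rank of the Poisson bracket of $R_W$ is at most $\tilde c(W)$.
\end{coro}

\begin{proof}
We may assume that $G_W<\infty$. The rank in question is that of $B_1$, namely $r=\dim\cA_{1/2}$. The symplectic space $\cA_{1/2}$ generates a $\beta\gamma$ system $S\subseteq\cA$, and
\begin{equation}\label{betagamma}
H_S(t)=\prod_{j\ge0}(1-q^{j+1/2})^{-r}\sim2^{-r/2}e^{r\pi^2/6t}.
\end{equation}
Now use $H_S(t)\le H_\cA(t)\le e^{G_W/t}$.
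\end{proof}

\section{Vertex operator algebras with nil $C_2$-algebra}

We now ask what can happen when $R_V$ has no tame prime. Say that $R_W$ is \emph{nil} if every element of $R_+$ is nilpotent. By the Nullstellensatz for algebras of countable dimension, this means that $\eps$ is the only point of $W$. The following statement is of Kurosh type. It mentions neither modules nor Zhu's algebra.

\medskip\noindent
{\bf Conjecture.} Let $U$ be a self-dual graded vertex algebra with positive density. If $R_U$ is nil, then $R_U$ is finite-dimensional.

\begin{lem}\label{tensor}
If $W$ and $W'$ have cylinder functionals, so does $W\otimes W'$.
\end{lem}

\begin{proof}
Put $f=\coth(z/2)$, so that $g\,dz=-df/2$. Let $\ell$ be a linear form on $W$. Replacing $a$ by $T^ka$, we see that $\ell$ kills $\tO(W)$ if, and only if, every series $\phi=\ell(Y(a,z)b)$ satisfies $\Res_zg^{(k)}\phi=0$ for all $k\ge0$. Polynomials in $f$ satisfy these conditions, and no nonzero element of $z\C[[z]]$ does. Since $\C((z))=\C[f]\oplus z\C[[z]]$, the conditions say exactly that $\phi\in\C[f]$. This property is preserved by products.
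\end{proof}

\begin{lem}\label{step}
Let $W$ be self-dual with positive density. Let $p\ne\eps$ be a point whose scaling limit $\cA$ has no cylinder functional. Then there is a self-dual $U$ with positive density and no cylinder functional, such that $\tilde c(U)=\tilde c(W)-2n$ for some integer $n\ge1$.
\end{lem}

\begin{proof}
In the notation of Lemma \ref{split}, $e_1=L(0)+b_0$ and $p\circ e_1=p\circ e_2=0$. Since $p\ne\eps$, we have $p\circ b_0=-p\circ L(0)\ne0$. So $\dim\cA_{1/2}=2n>0$. The algebra $\cA$ is simple by (\ref{pair}), and $\bar e_2\cA_1=0$. Thus $\cA$ is self-dual.

The $\beta\gamma$ system $S$ generated by $\cA_{1/2}$ splits off, as in \cite{GS}. Indeed, the argument for (\ref{fock}) gives $\cA=S\otimes U$, where $U$ is the commutant of $S$. The Virasoro vector $\bar e-\omega_S$ makes $U$ self-dual. By Lemma \ref{lower} and (\ref{betagamma}), $U$ has positive density and $\tilde c(U)=\tilde c(W)-2n$. By Lemma \ref{sfg} and Proposition \ref{traces}(a), $S$ has a cylinder functional. So $U$ has none, by Lemma \ref{tensor}.
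\end{proof}

\begin{theorem}\label{reduction}
Let $V$ satisfy the hypotheses of Corollary \ref{c1}, and suppose that $V$ is not $C_2$-cofinite. Then one of the following holds:

(a) $V$ is a counterexample to the Conjecture;

(b) there is a counterexample $U$ to the Conjecture with $1\le\tilde c(U)\le\tilde c(V)-2$ that has no cylinder functional.
\end{theorem}

\begin{proof}
We know that $V$ has positive density. If $R_V$ is nil, then (a) holds. Otherwise let $p\ne\eps$ be a point. It is nonzero on homogeneous states of arbitrarily large weight. Since $\dim A(V)<\infty$, Lemma \ref{lift} shows that the scaling limit at $p$ has no cylinder functional. So Lemma \ref{step} provides an algebra $U$.

If $R_U$ is not nil, choose a point of $U$ other than $\eps$. By the last sentence of Lemma \ref{lift}, its scaling limit has no cylinder functional, and Lemma \ref{step} applies again. Each step lowers $\tilde c\ge0$ by at least $2$. So we reach an algebra $U$ for which $R_U$ is nil and which has no cylinder functional. By Lemma \ref{sfg} and Proposition \ref{traces}(a), $R_U$ is infinite-dimensional.

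Suppose that $\tilde c(U)<1$. The universal Virasoro vertex operator algebra has $\tilde c=1$, so the Virasoro vector of $U$ generates a proper quotient of it, that is, a minimal model. Minimal models are rational and $C_2$-cofinite \cite{W,DLM1}. So $U$ is a finite direct sum of irreducible modules for this subalgebra, each of which is $C_2$-cofinite \cite{ABD}. This contradicts $\dim R_U=\infty$.
\end{proof}

Our last result is immediate from Theorem \ref{reduction}.

\begin{coro}
Let $V$ be a simple, rational vertex operator algebra of strong CFT-type which is tempered or has a modular character. Then the following hold:

(a) If $\tilde c(V)<3$, then $R_V$ is nil.

(b) If the Conjecture is true, then $V$ is $C_2$-cofinite. \qed
\end{coro}

\end{document}
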